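\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Edge-unfolding all prismatoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}
{\em
A prismatoid is the convex hull of two convex polygons, its top and its base, in parallel planes.
Radons proved that a prismatoid has a non-overlapping edge-unfolding if one of the two polygons projects into the interior of the other.
We remove this hypothesis: every prismatoid can be cut along edges and unfolded to a simple polygon.
At most two lateral edges have to be cut, which is best possible.
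One suffices whenever the angle defects of the top vertices add up to a number between $\pi$ and $3\pi$.
}

\section{Introduction}

Cutting the surface of a convex $3$-polytope along a spanning tree of its edge graph produces a closed disc, which can be laid out in the plane facet by facet.
We call the result a \emph{net} if this map from the disc to the plane is injective, so that its image is a simple polygon.
D\"urer's Problem, stated formally by Shephard \cite{She75}, asks whether every convex $3$-polytope has a net; see \cite[Chapter 22]{DO07} for background.

The problem is open.
Ghomi showed that every polytope acquires a net after a suitable affine stretching \cite{Gho14}, and O'Rourke unfolded convex caps that are acutely triangulated and nearly flat \cite{OR18}.
On the negative side, Barvinok and Ghomi, building on work of Tarasov, disproved the analogous statement for pseudo-edges \cite{BG20}.
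Only a few infinite families of polytopes are known to have nets, and prismatoids have long been a test case.

\subsection{Earlier work on prismatoids}

A \emph{prismatoid} $P$ is the convex hull of two convex polygons in distinct parallel planes, the \emph{top} $A$ and the \emph{base} $B$.
The other facets, and the edges joining $A$ to $B$, are called \emph{lateral}.
The lateral facets are triangles and trapezoids, and together they form the \emph{band}.

In a \emph{petal unfolding} no edge of $B$ is cut.
O'Rourke found petal unfoldings without overlap for prismoids, whose lateral facets are all trapezoids (see \cite[Chapter 22]{DO07}), and for arbitrary prismatoids with the top removed \cite{OR13}.
Bian, Demaine and Madhukara found them for sufficiently tall prismatoids and for certain prismatoids over a rectangle \cite{BDM21}.

In a \emph{band unfolding} exactly one lateral edge is cut, and each of $A$ and $B$ stays attached to the band along one edge.
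The band by itself can always be unfolded without overlap \cite{ADL08,Alo05}.
However, O'Rourke constructed a prismatoid all of whose band unfoldings overlap \cite{OR07}.

The result closest to ours is due to Radons \cite{Rad24}.
A prismatoid is \emph{nested} if the orthogonal projection of one of $A$, $B$ lies in the interior of the other.
Radons proved that nested prismatoids have nets, by cutting the band into two pieces.
More recently, O'Rourke studied when a band unfolding of a nested prismatoid is a net, and recorded the non-nested case as open \cite{OR26}.

\subsection{Main result}

We settle the problem for all prismatoids.

\begin{theorem}\label{thm:main}
Every prismatoid has a net in which at most two lateral edges are cut.
\end{theorem}

The number two cannot be lowered.
Every unfolding cuts some lateral edge, those that cut exactly one are the band unfoldings, and these fail for the example in \cite{OR07}.

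The \emph{defect} of a vertex is $2\pi$ minus the sum of the facet angles at it.
The defects of all vertices add up to $4\pi$.
Our proof depends on how this sum is divided between top and base, and one of its two cases gives the following.

\begin{theorem}\label{thm:band}
If the defects of the top vertices of a prismatoid add up to a number in $[\pi,3\pi]$, then one of its band unfoldings is a net.
\end{theorem}

In the other case we follow the plan of Radons \cite{Rad24}.
From his paper we take the ideas of cutting the band at two opposite directions, of prolonging both pieces by auxiliary facets, and of gluing them to two base edges whose normals are far apart.
His argument relies on the unfolded pieces having convex boundary paths, which fails without nesting.
We use instead a function that records the directions of the unfolded edges, a rule for attaching top and base to non-convex pieces, and a choice of the two base edges in terms of defects.
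The proofs do not depend on any earlier unfolding theorem.

\subsection{Content and structure}

Section \ref{sec:prelim} describes the unfolded band and proves an arm lemma.
In Section \ref{sec:placing} we attach top and base to a piece of the band and deduce Theorem \ref{thm:band}.
Section \ref{sec:gluing} completes the proof of Theorem \ref{thm:main} and extends it to all polytopes with vertices in two parallel planes.

\section{Preliminaries}\label{sec:prelim}

We identify the plane of $B$ with $\C$, with coordinates $x+iy$ and Euclidean inner product $\langle\cdot,\cdot\rangle$.
The top lies at height $h>0$.
A tilde denotes orthogonal projection to $\C$, and a bar denotes an unfolded image.
By planar duality, the cut edges form a spanning tree exactly if the uncut edges join the facets in a tree.
We describe unfoldings in the second way.

An oriented segment or ray \emph{has angle} $\varphi$ if it points in the direction
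\[
ie^{i\varphi}=-\sin\varphi+i\cos\varphi .
\]
So it ascends if $\cos\varphi>0$, and it heads to the right if $\sin\varphi<0$.
The edges of $\tilde A$ and $B$ are oriented counterclockwise.
Thus an edge of angle $\theta$ has outer normal $e^{i\theta}$.

\subsection{Unfolding the band}

For $\theta\in\R$, take the faces of $A$ and of $B$ that are extreme in the horizontal direction $e^{i\theta}$.
Their convex hull is a lateral facet if one of them is an edge, and a lateral edge otherwise.
Let $\dots<\theta_0<\theta_1<\dots$ be the values that give facets, and let $F_k$ be the facet belonging to $\theta_k$.
If there are $N$ lateral facets, then $\theta_{k+N}=\theta_k+2\pi$ and $F_{k+N}=F_k$.
Let $[a_k,b_k]$ be the lateral edge between $F_k$ and $F_{k+1}$, where $a_k\in A$ and $b_k\in B$.
Then
\[
\tilde a_k-\tilde a_{k-1}=p_k\,ie^{i\theta_k},\qquad b_k-b_{k-1}=q_k\,ie^{i\theta_k},
\]
with lengths $p_k,q_k\ge0$ that do not both vanish.

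Let $v$ be the difference of the support functions of $\tilde A$ and $B$, so that $v(\theta)=\langle\tilde a_k-b_k,e^{i\theta}\rangle$ on $[\theta_k,\theta_{k+1}]$.
Put
\[
s=\sqrt{h^2+v^2},\qquad \psi(\theta)=\int_0^\theta\frac{v(t)}{s(t)}\,dt,\qquad \Psi=\psi(2\pi).
\]
Then $\psi(\theta+2\pi)=\psi(\theta)+\Psi$.
Since $|\psi'|<1$,
\begin{equation}\label{eq:mono}
\theta-\psi(\theta)\ \text{ and }\ \theta+\psi(\theta)\ \text{ are strictly increasing.}
\end{equation}
For polygonal sections of convex polyhedra, this bound on the turning of the unfolded curve goes back to O'Rourke \cite{OR03}.

\begin{observation}\label{obs:develop}
The band can be laid out in $\C$ so that the horizontal segments of $F_k$ get the angle $\psi(\theta_k)$, and so that the vector $d_k=\bar a_k-\bar b_k$ satisfies
\begin{equation}\label{eq:lateral}
\langle d_k,e^{i\psi(\theta)}\rangle=s(\theta)>0\qquad\text{for all }\theta\in[\theta_k,\theta_{k+1}].
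\end{equation}
\end{observation}

\begin{proof}
On $[\theta_k,\theta_{k+1}]$ put $w_k(\theta)=\langle\tilde a_k-b_k,ie^{i\theta}\rangle$.
We have $v'=w_k$, $w_k'=-v$, $s'=vw_k/s$ and $\psi'=v/s$.
Hence $(s+iw_k)e^{i\psi}$ has derivative zero on this interval.
Call its value $d_k$; it satisfies \eqref{eq:lateral}.
Define points $\bar b_k$ and $\bar a_k$ by
\[
\bar b_k-\bar b_{k-1}=q_k\,ie^{i\psi(\theta_k)},\qquad \bar a_k=\bar b_k+d_k .
\]
From $w_k(\theta_k)-w_{k-1}(\theta_k)=p_k-q_k$ we get $\bar a_k-\bar a_{k-1}=p_k\,ie^{i\psi(\theta_k)}$.

In the plane of $F_k$, the vector $a_k-b_k$ has the component $w_k(\theta_k)$ along the horizontal direction $ie^{i\theta_k}$ and the component $s(\theta_k)$ perpendicular to it.
So the points $\bar b_{k-1},\bar b_k,\bar a_k,\bar a_{k-1}$ span a congruent copy of $F_k$.
By \eqref{eq:lateral} at $\theta_k$ and at $\theta_{k+1}$, consecutive copies lie on opposite sides of their common edge.
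\end{proof}

Consider the vertex of $B$ between consecutive base edges of angles $t<t'$.
The angle of $B$ at this vertex is $\pi-(t'-t)$, and the angle of the band is $\pi+\psi(t')-\psi(t)$.
Its defect is therefore the increment of $\theta-\psi(\theta)$ from $t$ to $t'$.
Summing up, the base vertices have total defect $2\pi-\Psi$, and the top vertices have total defect $2\pi+\Psi$.
So the hypothesis of Theorem \ref{thm:band} reads $|\Psi|\le\pi$.

We will use two symmetries.
Exchanging top and base replaces $\psi$ by $-\psi$.
Reflecting $P$ in the vertical plane $y=0$ replaces $\psi(\theta)$ by $-\psi(-\theta)$ and reverses the order of the facets.
In both cases the unfolded band is replaced by a mirror image.

\subsection{An arm lemma}

The next statement is a simple relative of Cauchy's arm lemma and its extension in \cite{OR03}.
It plays the part that radial monotonicity plays in \cite{OR18,Rad24}.

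\begin{observation}\label{obs:arm}
Let $D$ be a convex polygon, and let $b$ be the final vertex of an edge of angle $\tau_0<\pi/2$.
Let $L$ be a path that starts at $b$, follows $n-1\ge0$ further edges of $D$ counterclockwise, and ends with a ray in a supporting line of $D$.
Let $\tau_1<\dots<\tau_n$ be the angles of its segments, measured continuously along $\partial D$ from $\tau_0<\tau_1$.
Let $L'$ be a path from $b$ whose segments have the same lengths and have angles $\eta_1,\dots,\eta_n$ with
\[
|\eta_k|<\min\{\tau_k,\pi/2\}.
\]
Then $L'\cap D=\{b\}$.
\end{observation}

\begin{proof}
Let $z'$ lie on the $k$-th segment of $L'$ and differ from the initial point of that segment.
Let $z$ be the point of $L$ at the same arc length from $b$.

Suppose that $\tau_k\le\pi/2$.
Then $z'-z$ is a positive combination of the vectors
\[
ie^{i\eta_l}-ie^{i\tau_l}=(\sin\tau_l-\sin\eta_l)+i(\cos\eta_l-\cos\tau_l),\qquad 1\le l\le k,
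\]
whose coordinates are all positive.
Hence $\langle z'-z,e^{i\tau_k}\rangle>0$.
As $z$ lies on the supporting line with outer normal $e^{i\tau_k}$, we get $z'\notin D$.

Suppose that $\tau_k>\pi/2$, and let $l\ge0$ be the last index with $\tau_l\le\pi/2$.
The endpoint of the $l$-th segment of $L$, which is $b$ if $l=0$, is a highest point of $D$.
By the formula above, the corresponding point of $L'$ is at least as high.
Since $L'$ ascends strictly, $z'$ is higher than every point of $D$.
\end{proof}

\section{Placing top and base on a band piece}\label{sec:placing}

\subsection{Narrow band pieces}

A \emph{band piece} $M$ consists of at most $N$ consecutive facets $F_l,\dots,F_r$, glued along the lateral edges between them, together with two numbers
\[
\alpha\in[\theta_{l-1},\theta_l],\qquad \beta\in[\theta_r,\theta_{r+1}].
\]
We call $M$ \emph{narrow} if any two of the numbers
\[
\psi(\alpha),\ \psi(\theta_l),\ \dots,\ \psi(\theta_r),\ \psi(\beta)
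\]
differ by less than $\pi$.
This always holds if $\beta-\alpha\le\pi$.

We \emph{extend} the unfolded piece $\bar M$ by two half-strips.
One is swept out by moving the first lateral edge in the direction $-ie^{i\psi(\alpha)}$, the other by moving the last lateral edge in the direction $ie^{i\psi(\beta)}$.
They are unbounded versions of the auxiliary trapezoids in \cite{Rad24}.
The extended piece is bounded by two infinite polygonal paths, the \emph{top path} $\Ga$ and the \emph{base path} $\Om$.
We orient both by increasing $\theta$.

\begin{observation}\label{obs:strip}
Let $M$ be narrow.
After a rotation of the plane, $\Om$ and $\Ga$ are graphs $x=f_0(y)$ and $x=f_1(y)$ over the whole $y$-axis, with $f_0<f_1$, and the extended piece is mapped bijectively onto the closed region between them.
\end{observation}

\begin{proof}
Rotate so that all angles in the definition of narrowness lie in $(-\pi/2,\pi/2)$.
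For $u\in[0,1]$, unfold the horizontal section of $M$ at height $uh$, and prolong it by the corresponding rays in the two half-strips.
This path ascends strictly, so it is a graph $x=f_u(y)$.
The function $f_u(y)$ is continuous and piecewise affine in $(u,y)$.
On a facet or half-strip with parameter $\theta\in\{\alpha,\theta_l,\dots,\theta_r,\beta\}$ and rotated angle $\varphi$, equation \eqref{eq:lateral} gives
\[
f_u(y)\cos\varphi+y\sin\varphi=\mathrm{const}+u\,s(\theta).
\]
Hence $f_u(y)$ is strictly increasing in $u$, and the claim follows.
\end{proof}

The \emph{region} $R$ of a narrow piece is the closed region that is bounded by $\Om$ and contains $\bar M$.
In the coordinates above, $R=\{x\ge f_0(y)\}$.

\subsection{Choosing the edges of attachment}

Let $M$ be a narrow piece with $m\ge1$ base edges.
Its base path consists of an initial ray $\sigma_0$, the unfolded base edges $\sigma_1,\dots,\sigma_m$, and a final ray $\sigma_{m+1}$.
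Let $t_1<\dots<t_m$ be the angles of these edges in $B$, and put $t_0=\alpha$ and $t_{m+1}=\beta$.
Then $\sigma_k$ has the angle $\varphi_k=\psi(t_k)$.

\begin{observation}\label{obs:criterion}
Suppose that $j\in\{1,\dots,m\}$ satisfies
\begin{align}
\varphi_k&<\max\{\varphi_j,\varphi_{j+1}\}+\pi/2\qquad\text{for all }k>j,\label{eq:forward}\\
\varphi_k&>\min\{\varphi_j,\varphi_{j-1}\}-\pi/2\qquad\text{for all }k<j.\label{eq:backward}
\end{align}
If $B$ is attached to $\bar M$ along $\sigma_j$, then $\bar B\cap R=\sigma_j$.
\end{observation}

\begin{proof}
We first show that the part of $\Om$ after $\sigma_j$ meets $\bar B$ only in its initial point.
If $t_{j+1}=t_j$, this part is a ray prolonging the edge $\sigma_j$, and there is nothing to prove.
So let $t_{j+1}>t_j$.
By \eqref{eq:forward} and narrowness, every $\lambda$ slightly larger than $\max_{k\ge j}\varphi_k-\pi/2$ satisfies
\[
\lambda<\max\{\varphi_j,\varphi_{j+1}\}\qquad\text{and}\qquad|\varphi_k-\lambda|<\pi/2\ \text{ for all }k\ge j.
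\]
Rotate the plane by $-\lambda$.
Now $\sigma_k$ has the angle $\eta_k=\varphi_k-\lambda$.
The corresponding edge or supporting ray of $\bar B$ has the angle $\tau_k=t_k-t_j+\varphi_j-\lambda$, and $\tau_j=\eta_j<\pi/2$.
For $k>j$, \eqref{eq:mono} gives $\tau_k-\eta_k>0$, and also
\begin{align*}
\tau_k+\eta_k&\ge(t_{j+1}-t_j)+\varphi_{j+1}+\varphi_j-2\lambda\\
&>|\varphi_{j+1}-\varphi_j|+\varphi_{j+1}+\varphi_j-2\lambda\\
&=2\max\{\varphi_j,\varphi_{j+1}\}-2\lambda\ >\ 0 .
\end{align*}
So Observation \ref{obs:arm} applies and proves the assertion.

Reflection in a vertical plane exchanges \eqref{eq:forward} and \eqref{eq:backward}, so the same holds for the part of $\Om$ before $\sigma_j$.
Thus the connected set $\bar B\setminus\sigma_j$ misses $\Om=\partial R$.
Near the midpoint of $\sigma_j$ it lies outside $R$, and hence it does so everywhere.
\end{proof}

The point is that a suitable index always exists, however the base path zigzags.

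\begin{observation}\label{obs:attach}
Let $M$ be a narrow piece.
\begin{enumerate}
\item[(a)] If $M$ has a base edge, then $B$ can be attached along a base edge of $M$ so that it meets $R$ only in that edge.
\item[(b)] If $M$ has a top edge, then $A$ can be attached along a top edge of $M$ so that it lies in $R\setminus\Om$ and meets $\bar M$ only in that edge.
\end{enumerate}
\end{observation}

\begin{proof}
Condition \eqref{eq:forward} holds trivially for $j=m$.
Let $j\ge1$ be the smallest index for which it holds.
If $j=1$, then \eqref{eq:backward} is trivial.
If $j>1$, then \eqref{eq:forward} fails for $j-1$, so some $n$ satisfies $\varphi_n\ge\varphi_j+\pi/2$.
By narrowness, every $k$ then satisfies
\[
\varphi_k>\varphi_n-\pi\ge\varphi_j-\pi/2 ,
\]
which implies \eqref{eq:backward}.
Observation \ref{obs:criterion} now gives (a).

Exchanging top and base preserves narrowness.
So by (a), in the coordinates of Observation \ref{obs:strip}, we can attach $A$ so that it meets $\{x\le f_1(y)\}$ only in the edge of attachment.
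This gives (b).
\end{proof}

\subsection{Cutting one lateral edge}

If the band is cut at $[a_k,b_k]$, it becomes the piece $F_{k+1},\dots,F_{k+N}$, for which we take $\alpha=\theta_{k+1}$ and $\beta=\theta_{k+N}$.

\begin{observation}\label{obs:window}
If $|\Psi|\le\pi$, then this piece is narrow for some $k$.
\end{observation}

\begin{proof}
Exchanging top and base if necessary, assume $-\pi\le\Psi\le0$.
For $k\in\Z/N\Z$ put $\delta_k=\psi(\theta_{k+1})-\psi(\theta_k)$, and write $\delta(I)=\sum_{k\in I}\delta_k$.
We have $\sum_k\delta_k=\Psi\le0$ and $\sum_k|\delta_k|<2\pi$.
So the positive $\delta_k$ add up to less than $\pi$, and
\begin{equation}\label{eq:positive}
\delta(I)<\pi\qquad\text{for every }I\subset\Z/N\Z .
\end{equation}

Suppose that no cut gives a narrow piece.
Then for each $k$ there is a cyclic interval $I_k$ that avoids $k$ and has $|\delta(I_k)|\ge\pi$.
By \eqref{eq:positive} this means $\delta(I_k)\le-\pi$.
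The complement $J_k$ of $I_k$ is a cyclic interval that contains $k$ and has
\[
\delta(J_k)\ge\Psi+\pi\ge0 .
\]
Choose a minimal subfamily $\mathcal J$ of the $J_k$ that covers $\Z/N\Z$.
Among three cyclic intervals with a common element, one is contained in the union of the other two.
So each index is covered once or twice by $\mathcal J$.
If $I$ is the set of indices covered twice, then
\[
\Psi+\pi\le\sum_{J\in\mathcal J}\delta(J)=\Psi+\delta(I),
\]
contradicting \eqref{eq:positive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:band}]
Cut the band so that it becomes a narrow piece $M$.
It unfolds injectively by Observation \ref{obs:strip}.
Attach $B$ and $A$ as in Observation \ref{obs:attach}.
Each meets $\bar M$ only in its edge of attachment.
They are disjoint from each other, because $\bar A\subset R\setminus\Om$ and $\bar B\cap R\subset\Om$.
\end{proof}

For example, $|v|$ is bounded by the Hausdorff distance between $\tilde A$ and $B$.
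If $h$ is at least $\sqrt3$ times this distance, then $|\psi'|\le1/2$, and Theorem \ref{thm:band} applies.

\section{Gluing two band pieces to the base}\label{sec:gluing}

It remains to prove Theorem \ref{thm:main} for $|\Psi|>\pi$.
After exchanging top and base if necessary, we have $\Psi<-\pi$.
The function $\theta+\psi(\theta)$ then increases by $2\pi+\Psi<\pi$ over a period.
Together with $|\psi'|<1$ this gives, for $t<t'\le t+2\pi$,
\begin{equation}\label{eq:rise}
2\bigl(\psi(t')-\psi(t)\bigr)<\bigl(t'+\psi(t')\bigr)-\bigl(t+\psi(t)\bigr)<\pi .
\end{equation}
In particular, \emph{along a base path, the angle of a later segment exceeds that of an earlier one by less than $\pi/2$.}
This will replace convexity of the path.

\subsection{Cutting strategy}

There are three base edges whose normals divide the circle into arcs of length at most $\pi$.
Indeed, take any base edge, of angle $t$ say, then the last one with angle at most $t+\pi$, and then its successor.
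These work because the angles of consecutive base edges differ by less than $\pi$.

Over a period, $\theta-\psi(\theta)$ increases by $2\pi-\Psi>3\pi$.
So on one of the three arcs it increases by some $\kappa>\pi$.
Rotate $P$ about a vertical axis so that this arc is $[-\gamma,0]$.
Let $e_-$ and $e_+$ be the base edges of angles $-\gamma$ and $0$.
With $\psi(0)=0$ we have $\kappa=\gamma+\psi(-\gamma)<2\gamma$, and therefore
\begin{equation}\label{eq:choice}
\pi/2<\gamma\le\pi,\qquad \pi<\kappa<2\pi .
\end{equation}

We cut two lateral edges, dividing the band into the pieces
\begin{itemize}
\item $M^+$, with the facets $0\le\theta_k<\pi$ and with $(\alpha,\beta)=(0,\pi)$;
\item $M^-$, with the facets $-\pi\le\theta_k<0$ and with $(\alpha,\beta)=(-\pi,0)$.
\end{itemize}
Both are narrow.
We leave $B$ in its place and attach $M^\pm$ to it along $e_\pm$.
Let $\Om^\pm$ be the base paths and $R^\pm$ the regions of the attached pieces; see Figure \ref{fig:two}.
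The segment of $\Om^\pm$ with parameter $t$ has the angle $\varphi^\pm(t)$, where
\[
\varphi^+(t)=\psi(t),\qquad \varphi^-(t)=\psi(t)-\kappa .
\]
Note that $\varphi^+(0)=0$, $\varphi^-(-\gamma)=-\gamma$ and $\varphi^-(0)=-\kappa$.
By \eqref{eq:rise}, conditions \eqref{eq:forward} and \eqref{eq:backward} hold at every base edge of either piece.
Observation \ref{obs:criterion} gives
\begin{equation}\label{eq:base}
B\cap R^+=e_+,\qquad B\cap R^-=e_- .
\end{equation}

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=0.75]
\fill[gray!20] (2,-4.29)--(2,0.6)--(1.555,2.261)--(3.153,4.543)--(5.1,4.37)--(5.1,-4.29)--cycle;
\fill[gray!20] (-4.56,-2.055)--(-2.978,-1.199)--(-1.2,-1)--(0.4,-1.7)--(1.121,-3.29)--(0.457,-4.29)--(-4.56,-4.29)--cycle;
\draw[fill=gray!50] (2,-1)--(2,0.6)--(0.6,1.6)--(-2,0.6)--(-1.2,-1)--(0.4,-1.7)--cycle;
\draw[dotted] (-2,-4.29)--(-2,4.8);
\draw[dotted] (2,0.6)--(2,4.8);
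\draw[thick,->] (2,-4.29)--(2,0.6)--(1.555,2.261)--(3.153,4.543)--(5.1,4.37);
\draw[thick,->] (-4.56,-2.055)--(-2.978,-1.199)--(-1.2,-1)--(0.4,-1.7)--(1.121,-3.29)--(0.457,-4.29);
\draw[line width=2pt] (2,-1)--(2,0.6);
\draw[line width=2pt] (-1.2,-1)--(0.4,-1.7);
\node at (0,0.1) {$B$};
\node at (2.5,-0.2) {$e_+$};
\node at (-0.55,-1.8) {$e_-$};
\node at (-1.0,-0.7) {$c$};
\node at (0.45,-1.25) {$c'$};
\node at (3.8,1.3) {$R^+$};
\node at (-3.1,-3.1) {$R^-$};
\node at (-0.2,3.1) {$S^+$};
\node at (1.4,-2.1) {$S^-$};
\node at (4.2,4.85) {$\Om^+$};
\node at (-3.9,-1.2) {$\Om^-$};
\node at (-2,-4.7) {$x_0$};
\node at (2,-4.7) {$x_1$};
\end{tikzpicture}
\end{center}
\caption{Sketch of the base paths of the two pieces. Between the lines $x=x_0$ and $x=x_1$, the path $\Om^+$ runs above $B$ and the path $\Om^-$ runs below it.}\label{fig:two}
\end{figure}

\subsection{Separating the pieces}

Let $x_0<x_1$ be the extreme values of $x$ on $B$, so that $e_+$ lies on the line $x=x_1$.
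Let $S$ be the open strip $x_0<x<x_1$.
The set $S\setminus B$ has two components, $S^+$ above $B$ and $S^-$ below it.
By \eqref{eq:base}, a subpath of $\Om^\pm\setminus e_\pm$ that stays in $S$ stays in one of these components.

Let $z'$ be a point after $e_\pm$ on a bounded segment of $\Om^\pm$, and let $z\in\partial B$ be the point of which it is the image.
The difference $x(z')-x(z)$ is a positive combination of the numbers
\begin{equation}\label{eq:shift}
\sin t-\sin\varphi^\pm(t)=2\cos\frac{t+\varphi^\pm(t)}2\,\sin\frac{t-\varphi^\pm(t)}2 ,
\end{equation}
where $t$ runs through the angles of the base edges traversed from $e_\pm$ to $z$.

\begin{observation}\label{obs:plus}
The path $\Om^+$ lies in $S^+\cup\{x\ge x_1\}$.
\end{observation}

\begin{proof}
The initial ray and $e_+$ lie on the line $x=x_1$.
For $0<t\le\pi$, \eqref{eq:mono} and \eqref{eq:rise} give
\[
0<t+\varphi^+(t)<\pi,\qquad 0<t-\varphi^+(t)<2\pi,\qquad -\pi<\varphi^+(t)<\pi/2 .
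\]
So the numbers \eqref{eq:shift} are positive, and the bounded segments lie in $\{x>x_0\}$.
Moreover $-\pi<\varphi^+(\pi)<0$, so the final ray heads to the right.
Hence all of $\Om^+$ lies in $\{x>x_0\}$.

Now let $z\in\Om^+\cap S$, and let $z_0$ be the last point before $z$ on the line $x=x_1$.
It is the upper end of $e_+$ or a later point.
The segment leaving $z_0$ heads to the left, so its angle is positive.
By \eqref{eq:rise}, all earlier segments have angles in $(-\pi/2,\pi/2)$, so they ascend, as does the segment leaving $z_0$.
Thus $z_0$ is at least as high as the upper end of $e_+$, and the path enters $S^+$ at $z_0$.
It stays in $S$ from there to $z$, so $z\in S^+$.
\end{proof}

\begin{observation}\label{obs:minus}
The set $\Om^-\setminus e_-$ lies in $S^-\cup\{x\le x_0\}$.
\end{observation}

\begin{proof}
Let $c$ and $c'$ be the initial and the final vertex of $e_-$.
By \eqref{eq:choice}, the boundary of $B$ descends strictly from its highest point on the line $x=x_0$ to $c'$.
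If $\gamma=\pi$, then $e_-$ lies on this line.
Otherwise $e_-$ belongs to the lower boundary of $B$.
In both cases $x(c)<x_1$.

\emph{The part before $e_-$.}
For $-\pi\le t\le-\gamma$ we have
\[
-\pi\le t\le\varphi^-(t)\le\varphi^-(0)+\pi=\pi-\kappa<0 .
\]
So $x$ does not increase when this part is traversed backwards from $c$.
If $x(c)=x_0$, it lies in $\{x\le x_0\}$.
Otherwise it starts into $S^-$, and it can leave $S^-$ only for $\{x\le x_0\}$, where it then remains.

\emph{The part after $e_-$.}
For $-\gamma<t\le0$, \eqref{eq:mono} and \eqref{eq:choice} give
\[
-2\pi\le-2\gamma<t+\varphi^-(t)\le-\kappa<-\pi,\qquad 0<t-\varphi^-(t)\le\kappa<2\pi .
\]
So the numbers \eqref{eq:shift} are negative.
The final ray has the angle $-\kappa\in(-2\pi,-\pi)$ and heads to the left.
Hence every point after $c'$ has $x<x_1$.
The same inequalities show that $-2\pi<\varphi^-(t)<-\pi/2$.

Let $z\in S$ be a point after $c'$.
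Suppose first that the closed subpath from $c'$ to $z$ avoids the line $x=x_0$.
Then $c'$ is a point of the lower boundary of $B$ with $x(c')>x_0$, and it is the lower end of $e_+$ if $x(c')=x_1$.
So the subpath starts into $S^-$ and stays there.

Otherwise let $z_0$ be the last point of this subpath on the line $x=x_0$.
The segment leaving $z_0$ heads to the right, so its angle lies in $(-\pi,-\pi/2)$.
By \eqref{eq:rise}, all segments between $c'$ and $z_0$ have angles in $(-3\pi/2,-\pi/2)$, so they descend.
Thus $z_0$ is no higher than $c'$, and hence strictly lower than the highest point of $B$ on the line $x=x_0$.
So the path enters $S^-$ at $z_0$ and stays there up to $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:band} we may assume $\Psi<-\pi$ and use the construction above.
Put $Z=e_+\cap e_-$, which is empty or a single vertex of $B$.
We claim that
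\begin{equation}\label{eq:disjoint}
R^+\cap R^-=Z .
\end{equation}

The set $W=S^-\cup\{x\le x_0\}$ is connected, and it misses $\Om^+=\partial R^+$ by Observation \ref{obs:plus}.
It contains a leftmost point of $B$, which lies outside $R^+$ by \eqref{eq:base}.
So $W\cap R^+=\emptyset$.
Observation \ref{obs:minus} and \eqref{eq:base} now give
\[
\Om^-\cap R^+=e_-\cap R^+=Z .
\]
Thus the connected set $R^+\setminus Z$ misses $\Om^-=\partial R^-$.
It contains the midpoint of $e_+$, which lies outside $R^-$ by \eqref{eq:base}.
This proves \eqref{eq:disjoint}.

At least one of the two pieces has a top edge.
Attach $A$ to such a piece as in Observation \ref{obs:attach}(b).
The facets of $P$ are now joined in a tree, and exactly two lateral edges are cut.
Each piece unfolds injectively into its region, by Observation \ref{obs:strip}.
The top lies in the interior of the region of its piece, and it meets that piece only in the edge of attachment.
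By \eqref{eq:base} and \eqref{eq:disjoint}, the only further contacts are along $e_+$ and $e_-$, where the pieces are glued to $B$.
Hence the unfolding is a net.
\end{proof}

\subsection{Degenerate tops and bases}

The same construction works if $A$ or $B$ is a segment or a point.

\begin{corollary}
Every convex $3$-polytope whose vertices lie in two parallel planes has a net.
\end{corollary}

\begin{proof}
Regard a segment as a polygon with two antiparallel edges, and a point as a polygon without edges.
Observations \ref{obs:develop}, \ref{obs:strip} and \ref{obs:window} are unchanged, and Observation \ref{obs:attach} still applies to a two-dimensional top or base.
If $|\Psi|\le\pi$, or if $\Psi<-\pi$ and $B$ is two-dimensional, we proceed as before.
The only change is that a degenerate top or base is not attached; if it is a segment, that edge is cut.

By symmetry, the remaining case is that $\Psi<-\pi$ and $B$ is degenerate.
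If $B$ were a point, then $v(\theta)+v(\theta+\pi)\ge0$ for all $\theta$.
Since $v/s$ is an odd increasing function of $v$, this would give $\Psi\ge0$.
So $B$ is a segment, and we place it on the line $x=0$.
The function $\theta-\psi(\theta)$ increases by more than $3\pi$ on $[-\pi,\pi]$ and by less than $2\pi$ on each half.
Hence \eqref{eq:choice} holds with $\gamma=\pi$.

Define $M^+$ and $M^-$ as before, and glue them to each other along $B$.
The path $\Om^+$ ascends the line $x=0$ to the upper end of $B$ and continues as a ray heading to the right.
The path $\Om^-$ descends this line to the lower end of $B$ and continues as a ray heading to the left.
Therefore $R^+\cap R^-=B$.
If $A$ is two-dimensional, we attach it by Observation \ref{obs:attach}(b).
The result is a net.
\end{proof}

We do not know whether the interval $[\pi,3\pi]$ in Theorem \ref{thm:band} can be enlarged.
Our nets usually cut base edges, so they do not decide whether every prismatoid has a petal unfolding without overlap \cite{OR13,OR26}.

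\end{document}
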